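\documentclass[11pt,reqno]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb C}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fn}{\mathfrak n}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
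\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Quotients of rigid Lie algebras]{Quotients of rigid Lie algebras with only inner derivations\\ and an application to Carles's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles proved that every rigid complex Lie algebra is algebraic. We prove a converse: every algebraic Lie algebra $\cQ$ is a quotient of a Lie algebra $\cL$ with $H^0(\cL,\cL)=H^1(\cL,\cL)=H^2(\cL,\cL)=0$. The algebra $\cL$ has the same abelianization as $\cQ$, and its radical is nilpotent whenever that of $\cQ$ is. This determines the quotients of rigid Lie algebras, the quotients of Lie algebras with only inner derivations, and the Lie algebras of outer derivations. In particular, every nilpotent Lie algebra is a quotient of a complete rigid Lie algebra with nilpotent radical, so the last class in Carles's structure theorem for rigid Lie algebras is non-empty.
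\end{abstract}

\thanks{\textit{MSC2020:} Primary 17B40; Secondary 17B30, 17B45, 17B56.}
\thanks{\textit{Key words:} rigid Lie algebra; complete Lie algebra; sympathetic Lie algebra; outer derivation; adjoint cohomology.}

\maketitle

\section{Introduction}

All Lie algebras in this paper are complex and, unless they are free, finite-dimensional. The first three adjoint cohomology groups of a Lie algebra $\cL$ are its center, its space of outer derivations and its space of infinitesimal deformations. The algebra is \emph{complete} if the first two vanish. If the third vanishes, then $\cL$ is \emph{rigid}, that is, its isomorphism class is open in the variety of Lie brackets \cite{NR}. All three vanish for semisimple Lie algebras, and it is an old problem to find out how much structure their vanishing forces.

This problem has mostly been studied through examples. Luks \cite{Luks} and Sato \cite{Sato} found Lie algebras with non-zero center and only inner derivations. Angelopoulos \cite{An} and Benayadi \cite{Be} found \emph{sympathetic} (perfect and complete) Lie algebras that are not semisimple, and the example of Angelopoulos is also rigid \cite{ABBP}. Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ} turned Sato's algebra into finite $p$-groups with few automorphisms. Recently Gan, Omirov and Ruan \cite{GOR} constructed infinite families of such Lie algebras and gave further applications to $p$-groups. They point out that Lie algebras with nilpotent radical and only inner derivations appear to be rare, and that their classification is open.

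The main general restriction is due to Carles \cite{Ca}, who proved that a rigid Lie algebra is algebraic. Here we call $\cQ$ \emph{algebraic} if $\ad(\cQ)$ is the Lie algebra of an algebraic subgroup of $\mathrm{GL}(\cQ)$. The Lie algebra of any linear algebraic group has this property, and so does any Lie algebra with nilpotent radical. The property passes to quotients. Our main result is that nothing else does.

\begin{theorem}\label{thm:main}
Let $\cQ$ be an algebraic Lie algebra. Then there exist a Lie algebra $\cL$ and a surjective homomorphism $\pi\colon\cL\to\cQ$ with the following properties:
\begin{enumerate}[{\rm(a)}]
\item $H^0(\cL,\cL)=H^1(\cL,\cL)=H^2(\cL,\cL)=0$;
\item $\pi$ induces an isomorphism $\cL/[\cL,\cL]\cong\cQ/[\cQ,\cQ]$;
\item if the radical of $\cQ$ is nilpotent, then so is the radical of $\cL$;
\item the natural map $\cL\to\Der(\ker\pi)$ is an isomorphism.
\end{enumerate}
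\end{theorem}

This leads to the following characterization.

\begin{theorem}\label{thm:char}
For a Lie algebra $\cQ$, the following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\cQ$ is algebraic;
\item $\cQ$ is a quotient of a rigid Lie algebra;
\item $\cQ$ is a quotient of a Lie algebra with only inner derivations;
\item $\cQ\cong\Der(\cK)/\ad(\cK)$ for some Lie algebra $\cK$.
\end{enumerate}
\end{theorem}

Carles's structure theorem \cite[Theorem~3.4]{Ca} divides the rigid Lie algebras with nilpotent radical into three classes: the perfect ones, the direct products of $\C$ with a perfect one, and the non-perfect ones without an abelian direct factor. A rigid nilpotent Lie algebra of dimension greater than one, which Vergne's conjecture \cite{Ve} excludes, would belong to the third class. To our knowledge, no member of this class was known.

\begin{question}\label{que:Carles}
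Is there a non-perfect rigid Lie algebra with nilpotent radical and no abelian direct factor?
\end{question}

The closest earlier result is \cite[Section~4.2]{GOR}, which answers the corresponding question with ``complete'' in place of ``rigid''. It is shown there that the family constructed has non-zero second adjoint cohomology. We answer Question~\ref{que:Carles} affirmatively, in a strong form.

\begin{theorem}\label{thm:Carles}
For all $d,c\geq1$, there exists a complete rigid Lie algebra $\cL$ with nilpotent radical and $\dim\cL/[\cL,\cL]=d$ that maps onto every nilpotent Lie algebra with $d$ generators and class at most $c$. Moreover, every perfect Lie algebra is a quotient of a rigid sympathetic Lie algebra.
\end{theorem}

Our results concern degrees at most two. They do not decide Pirashvili's conjecture \cite{Pi,BW}, according to which a perfect Lie algebra without adjoint cohomology in any degree is semisimple.

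It is easy to obtain a complete rigid Lie algebra by adjoining a large torus to a free nilpotent one, using weight arguments of the kind found in \cite{LL}. The difficulty is that the torus destroys the quotient we want, whereas removing it destroys the rigidity. We therefore make this auxiliary algebra act by outer derivations on a perfect Lie algebra whose Jacobi identity encodes its bracket, and remove the torus there. The last step uses Angelopoulos's device of tying together the scalars on irreducible summands by additional brackets; see also \cite[Section~4]{GOR}. Encoding one structure in another is in the spirit of the realization theorems of Gordeev and Popov \cite{GP} and of Vakil \cite{Va}. The analogue of condition (iv) for finite groups is a theorem of Cornulier; see \cite{Sam}.

The paper is organized as follows. In Section~\ref{sec2} we construct the auxiliary algebra $\cG$ (Proposition~\ref{prop:G}). In Section~\ref{sec3} we encode its bracket in a graded nilpotent Lie algebra with an $\slt$-action, and compute the relevant cohomology (Proposition~\ref{prop:graded}). In Section~\ref{sec4} we pass to a perfect Lie algebra and remove the unwanted derivations (Proposition~\ref{prop:K}). The three theorems are proved in Section~\ref{sec5}.

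\section{Construction of complete Lie algebras with a large torus}\label{sec2}

We first fix notation. A skew-symmetric bilinear map $\varphi$ is an adjoint $2$-cocycle if and only if
\begin{equation}\label{eq:cocycle}
\sum_{\mathrm{cyc}}\bigl([\varphi(u,v),w]+\varphi([u,v],w)\bigr)=0
\end{equation}
for all triples $\{u,v,w\}$. The coboundary of a linear map $\theta$ is
\[
(d\theta)(u,v)=[\theta u,v]+[u,\theta v]-\theta[u,v].
\]
We use the Hochschild--Serre factorization in the following form.

\begin{theorem}[\cite{HS}]\label{thm:HS}
Let $\cL=\cR\ltimes\cN$ and let $\cM$ be a finite-dimensional $\cL$-module. If $\cR$ acts semisimply on $\cL$ and on $\cM$, then
\[
H^k(\cL,\cM)\cong\bigoplus_{i+j=k}H^i(\cR,\C)\otimes H^j(\cN,\cM)^{\cR},
\]
and $H^*(\cN,\cM)^{\cR}$ is the cohomology of the complex of $\cR$-equivariant cochains.
\end{theorem}

\begin{proposition}\label{prop:G}
Let $\cQ$ be an algebraic Lie algebra. There exist a Lie algebra $\cG$ and one-dimensional ideals $\C v_1,\dots,\C v_n$, with characters $\chi_j$ defined by $[x,v_j]=\chi_j(x)v_j$, such that:
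\begin{enumerate}[{\rm(a)}]
\item $H^i(\cG,\cG)=0$ for $i\leq2$;
\item the $\chi_j$ are linearly independent, and if $[x,v]-\chi_j(x)v\in\C v_j$ for all $x\in\cG$, then $v\in\C v_j$;
\item the algebra $\cD=\bigcap_j\ker\chi_j$ admits a surjection onto $\cQ$ that is bijective on abelianizations;
\item if the radical of $\cQ$ is nilpotent, then the radical of $\cD$ acts nilpotently on $\cG$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R\ltimes R_u$ be a Levi decomposition of the connected algebraic group with Lie algebra $\ad(\cQ)$. Then $\cU=\ad^{-1}(\operatorname{Lie}R_u)$ is a nilpotent ideal of $\cQ$. An $R$-stable complement to $Z(\cQ)$ in $\ad^{-1}(\operatorname{Lie}R)$ is a subalgebra isomorphic to $\operatorname{Lie}R$. Hence
\[
\cQ=(\cS_0\times\cZ)\ltimes\cU,
\]
where $\cS_0$ is semisimple and $\cZ$ acts faithfully on $\cU$ as the Lie algebra of a torus. If the radical of $\cQ$ is nilpotent, then $\cZ=0$.

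Decompose an $R$-stable complement to $[\cU,\cU]$ in $\cU$ into irreducible modules $Q_1,\dots,Q_s$. The scalars by which $\cZ$ acts on them identify $\cZ$ with a subspace of $\C^s$ defined over $\mathbb Q$.

Put $\cS=\cS_0\times\slt$, the second factor acting trivially on $Q_1,\dots,Q_s$. Let $Q_{s+1}$ and $Q_{s+2}$ be copies of the adjoint module of this factor. Put $r=s+3$, and let $Q_r$ be the irreducible $\cS$-module $L(N\rho)$ of highest weight $N\rho$, where $\rho$ is half the sum of the positive roots and $N$ is large. This module is self-dual. We regard $\cZ$ as a subspace of $\C^r$ whose last three coordinates vanish, and denote the coordinates by $\varepsilon_1,\dots,\varepsilon_r$.

By a \emph{step of type $i$} we mean a pair $L\to L'$ of irreducible $\cS$-modules with
\[
\dim\Hom_{\cS}(Q_i\otimes L,L')=1.
\]
For every $i$, there is a non-empty path from $L(N\rho)$ to itself all of whose steps have type $i$:
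\begin{itemize}
\item For $i\leq s$, add the Weyl conjugates of the highest weight of $Q_i$ one at a time. Their sum is zero. Each addition is a step because, for $\mu$ far from the walls, the multiplicity of $L(\mu+\nu)$ in $Q_i\otimes L(\mu)$ is that of the weight $\nu$ in $Q_i$.
\item For $i=s+1,s+2$, the pair $L(N\rho)\to L(N\rho)$ is a step.
\item For $i=r$, take $L(N\rho)\to L(2N\rho)\to L(N\rho)$.
\end{itemize}
Let $\ell$ be a common multiple of the lengths of these paths. Note also that $L(N\rho)\to\C$ is a step of type $r$.

The annihilator of $\cZ$ in $(\C^r)^*$ has a basis consisting of
\[
\varepsilon_{s+1}-\varepsilon_{s+2},\qquad 2\varepsilon_{s+1}-\varepsilon_{s+2},
\]
and of forms $\varepsilon_{s+1}-\varepsilon_{s+2}+\ell\gamma$, where $\gamma$ is integral and does not involve $\varepsilon_{s+1}$ or $\varepsilon_{s+2}$. Write the $k$-th of these forms as $a_k-b_k$ by separating its positive and negative coefficients.

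For each $k$ we build a tree with root $L(N\rho)$ and two branches. The first branch is a concatenation of the closed paths above, followed by the step $L(N\rho)\to\C$. It begins with a step of type $s+1$, and the sum of $\varepsilon_i$ over the steps of the concatenation is $a_k$. The second branch is formed in the same way from $b_k$, beginning with a step of type $s+2$.

Let $\cT$ be an abelian Lie algebra whose dual has basis $\{\varepsilon_i\}\cup\{\eta_k\}$. Give $Q_i$ the weight $\varepsilon_i$ and the root of the $k$-th tree the weight $\eta_k$, and let a step of type $i$ increase the weight by $\varepsilon_i$. The coefficients of $\varepsilon_{s+1}$ and $\varepsilon_{s+2}$ separate the two branches. Thus distinct vertices have distinct weights, and the weights of two vertices differ by some $\varepsilon_i$ only if they are joined by a step.

Let $\cM$ be the direct sum of the vertices of all the trees, with $Q_i$ acting by a non-zero equivariant map along each step of type $i$. Let $\cF$ be the free nilpotent Lie algebra on $Q_1\oplus\dots\oplus Q_r$, of class at least the class of $\cU$ and the lengths of all branches. Then $\cM$ is an $\cF$-module, and we set
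\[
\cG=(\cS\times\cT)\ltimes(\cF\ltimes\cM).
\]

We prove (a) by Theorem~\ref{thm:HS}. Equivariant cochains of positive degree on $\cF\ltimes\cM$ take their values in $\cF\ltimes\cM$, since a non-empty sum of its weights is non-zero. This algebra is generated by the $Q_i$ and the roots, each of which is an irreducible weight space. Hence $\cT$ maps isomorphically onto the space of equivariant derivations. This settles degrees $0$ and $1$.

Let $\varphi$ be an equivariant $2$-cocycle. Its restriction to $\cF$ takes values in $\cF$. Pulled back to the free Lie algebra, this restriction is the coboundary of a unique map vanishing on the generators. That map is equivariant, so it preserves degrees and descends to $\cF$. We may therefore assume that $\varphi(\cF,\cF)=0$. By weights, $\varphi(\cM,\cM)=0$. Thus $\varphi$ is a $1$-cocycle of $\cF$ with values in $\End(\cM)$, and it is determined by its values on the $Q_i$. These amount to one scalar for each step. As the steps form a forest, $\varphi$ is the coboundary of a map acting by a scalar on each vertex. This proves (a).

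Take for $\C v_j$ the ends of the branches. Their weights are
\[
\eta_k+a_k+\varepsilon_r,\qquad \eta_k+b_k+\varepsilon_r .
\]
These are linearly independent and occur only once in $\cG$, which gives (b). Their common kernel $\cT_0\subseteq\cT$ is mapped isomorphically onto $\cZ$ by $(\varepsilon_1,\dots,\varepsilon_r)$, and
\[
\cD=(\cS\times\cT_0)\ltimes(\cF\ltimes\cM).
\]
Sending $\cM$, $Q_{s+1}$, $Q_{s+2}$, $Q_r$ and the added copy of $\slt$ to zero defines a surjection $\cD\to\cQ$. The added generators are non-trivial irreducible $\cS$-modules, so they do not contribute to the abelianization. This gives (c). If $\cZ=0$, the radical of $\cD$ is the nilpotent ideal $\cF\ltimes\cM$ of $\cG$, and (d) follows.
\end{proof}

\section{Second cohomology of a graded current algebra}\label{sec3}

In this section and the next, $\cG$, $v_j$, $\chi_j$ and $\cD$ are as in Proposition~\ref{prop:G}. We use a new copy of $\slt$, acting trivially on $\cG$. Let $V_k$ be its module of homogeneous polynomials of degree $k$ in $X,Y$, and let
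\[
\{f,g\}=f_Xg_Y-f_Yg_X .
\]
Recall that $V_a\otimes V_b$ is the direct sum of the modules $V_{a+b-2i}$, $0\leq i\leq\min(a,b)$. When $a=b$, the projection onto $V_{2a-2i}$ is symmetric for even $i$ and skew-symmetric for odd $i$.

\begin{construction}\label{con:n}
Put $\cG_k=\cG\otimes V_k$. Equip $\cG_1\oplus\cG_2\oplus\cG_3$ with the bracket
\[
[x\otimes f,y\otimes g]=[x,y]\otimes fg,
\]
where polynomials of degree greater than three are set to zero. An element $h$ of $W=V_3$ acts on this algebra by the derivation $x\otimes f\mapsto x\otimes\{h,f\}$. Let $W'$ be the largest quotient of the degree-three part of the free Lie algebra on $W$ that is a sum of copies of $V_3$. The action extends to the nilpotent Lie algebra $W\oplus\Lambda^2W\oplus W'$, and the semidirect product is $\fn_1\oplus\fn_2\oplus\fn_3$, where
\[
\fn_1=\cG_1\oplus W,\qquad \fn_2=\cG_2\oplus\Lambda^2W,\qquad \fn_3=\cG_3\oplus W'.
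\]
We adjoin the direct sum of the following modules as an abelian ideal:
\begin{itemize}
\item $A_0\oplus A_1\oplus A_2=W^*\oplus\C\oplus W$, on which the $\cG_k$ act trivially and $h\in W$ acts by $\xi\mapsto\xi(h)$ on $A_0$, by $1\mapsto h$ on $A_1$, and by zero on $A_2$;
\item $C_0=V_3$, on which $\fn_1\oplus\fn_2\oplus\fn_3$ acts trivially;
\item for $1\leq j\leq n$, a copy $C_j\oplus D_j=V_2\oplus V_3$ of the ideal $v_j\otimes(V_2\oplus V_3)$. Thus, for $g\in C_j$ and $f\in V_1$,
\[
[x\otimes f,g]=\chi_j(x)fg\in D_j,\qquad [h,g]=\{h,g\}\in D_j .
\]
\end{itemize}
Let $\iota_0$ be the identity map $C_0\to A_2$. For $j\geq1$, let $\iota_j$ be the map $g\mapsto v_j\otimes g$ on $C_j\oplus D_j$. Extend these maps by zero on all other summands. They are module homomorphisms whose images centralize the adjoined ideal, so they are derivations. Their pairwise products vanish. We adjoin the lines $B_j=\C\iota_j$, $0\leq j\leq n$, and denote the resulting Lie algebra by $\fn$.
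\end{construction}

The algebra $\slt$ acts on $\fn$ by derivations, and $\fn$ is graded as follows:
\[
\begin{array}{c|cccccc}
\text{summand}&\fn_k&A_i&B_j&C_0&C_j\ (j\geq1)&D_j\\ \hline
\text{degree}&k\delta&\alpha+i\delta&\beta_j&\alpha+2\delta-\beta_0&2\delta-\beta_j&3\delta-\beta_j
\end{array}
\]
Choose positive integers $\delta,\alpha,\beta_j$ with $\beta_j<2\delta$, outside finitely many hyperplanes. Then the degrees are positive and distinct, so $\fn$ is nilpotent. Moreover, the sum of two degrees is again a degree only for the pairs
\begin{equation}\label{eq:pairs}
\begin{gathered}
(\fn_1,\fn_1),\quad(\fn_1,\fn_2),\quad(\fn_1,A_0),\quad(\fn_1,A_1),\quad(\fn_2,A_0),\quad(B_0,C_0),\\
(B_j,C_j),\quad(B_j,D_j),\quad(\fn_1,C_j)\qquad(j\geq1).
\end{gathered}
\end{equation}

We call $A_0,B_0,\dots,B_n,C_0,\dots,C_n$ the \emph{marked} summands. Each marked summand $\Theta$ is irreducible, is a whole homogeneous component, and meets $[\fn,\fn]$ trivially. If its degree is $d$, then $\fn$ has no component of degree $2d$. Here and below, $w_\Theta(D)$ denotes the scalar by which a derivation $D$ acts on an irreducible summand $\Theta$.

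\begin{proposition}\label{prop:graded}
Consider the $\slt$-equivariant, degree-preserving cochains of $\fn$ with values in $\fn$.
\begin{enumerate}[{\rm(a)}]
\item Every $2$-cocycle is a coboundary.
\item The functionals $w_\Theta$, for marked $\Theta$, are linearly independent on the algebra of derivations. Their common kernel is $\cD$, where $x\in\cD$ acts as $\ad(x)\otimes1$ on the $\cG_k$ and as zero on the other summands.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\varphi$ be a $2$-cocycle. It can be non-zero only on the pairs \eqref{eq:pairs}. Consider its components
\[
\begin{gathered}
W\times W\to\fn_2,\qquad W\times\cG_1\to\cG_2,\qquad W\times\cG_2\to\fn_3,\\
W\times A_0\to A_1,\qquad W\times A_1\to A_2,\qquad W\times C_j\to D_j .
\end{gathered}
\]
Each of them factors through the bracket on the same pair. For the first this is clear, and for the others it follows from the Clebsch--Gordan formula. Subtracting successively the coboundaries of maps supported on $\fn_2$, $\cG_3$, $A_1$, $A_2$ and $D_j$, we may assume that all these components vanish. The same formula gives $\varphi(\cG_1,A_0)=\varphi(\cG_1,A_1)=0$.

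For $u,v\in\fn_1$ and $\xi\in A_0$, identity \eqref{eq:cocycle} now reads
\begin{equation}\label{eq:test}
[\varphi(u,v),\xi]+\varphi([u,v],\xi)=0.
\end{equation}
Regard both terms as elements of $\Hom(A_0,A_2)=W\otimes W$. The first is the $\Lambda^2W$-component of $\varphi(u,v)$, and it lies in $\Lambda^2W\cong V_4\oplus V_0$. If $u\in\cG_1$, then $[u,v]\in\cG_2$, so the second lies in the copy of $V_2$. Hence both vanish. It follows that
\[
\varphi(W,\fn_1)=0,\qquad \varphi(x\otimes f,y\otimes g)=\mu(x,y)\otimes fg\quad(f,g\in V_1)
\]
for a skew-symmetric map $\mu\colon\cG\times\cG\to\cG$. Then \eqref{eq:test} also gives $\varphi(\fn_2,A_0)=0$.

Write $\fn_3=\widehat{\cG}\otimes V_3$, where $\cG\subseteq\widehat{\cG}$. On $\cG_2\times\cG_1$ we have $\varphi(x\otimes f,y\otimes g)=\nu(x,y)\otimes fg$ for a bilinear map $\nu$ with values in $\widehat{\cG}$. The triple $\{h,x\otimes f,y\otimes g\}$, with $h\in W$ and $f,g\in V_1$, yields
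\[
\bigl(\nu(x,y)-\mu(x,y)\bigr)\otimes\{h,f\}g
=\bigl(\nu(y,x)+\mu(x,y)\bigr)\otimes\{h,g\}f .
\]
Taking $h=X^3$, $f=Y$ and $g=X$, we obtain $\nu=\mu$. The triple $\{x\otimes X,y\otimes X,z\otimes X\}$ then shows that $\mu\in Z^2(\cG,\cG)$. By Proposition~\ref{prop:G}(a), $\mu=d\theta$ for some $\theta\in\End(\cG)$. Subtract the coboundary of the map that equals $\theta\otimes1$ on the $\cG_k$ and is zero elsewhere. This map commutes with the action of $W$, and the $\cG_k$ act trivially on the $A_i$, so the vanishing already obtained is preserved. We may thus assume that $\mu=\nu=0$.

The triples in $W\times W\times\cG_1$ give $\varphi(\Lambda^2W,\cG_1)=0$. The triples in $W\times W\times W$ show that the restriction of $\varphi$ to $\Lambda^2W\times W$ factors through the degree-three part of the free Lie algebra, and hence through $W'$. We remove it by the coboundary of a map $W'\to\fn_3$, which changes no other component. Now $\varphi$ vanishes on the first five pairs in \eqref{eq:pairs}.

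Fix $j\geq1$. There are $v\in\cG$, $v'\in\widehat{\cG}$ and $\lambda\in\cG^*$ such that
\[
\varphi(\iota_j,g)=v\otimes g,\qquad
\varphi(\iota_j,g')=v'\otimes g',\qquad
\varphi(x\otimes f,g)=\lambda(x)fg
\]
for $g\in C_j$, $g'\in D_j$ and $f\in V_1$. For $u\in\fn_1$, the triple $\{u,\iota_j,g\}$ gives
\[
[u,v\otimes g]=[\iota_j,\varphi(u,g)]+\varphi(\iota_j,[u,g]).
\]
Taking $u\in W$ shows that $v'=v$. Taking $u=x\otimes f$ then gives
\[
[x,v]=\lambda(x)v_j+\chi_j(x)v .
\]
By Proposition~\ref{prop:G}(b), $v\in\C v_j$, and so $\lambda=0$. These components therefore form the coboundary of a scalar map on $B_j$. The same holds on the pair $(B_0,C_0)$ by Schur's lemma. This proves (a).

(b) A derivation acts on $W$ by a scalar $s$ and on $\cG_1$ by $(D+s)\otimes1$ for some $D\in\End(\cG)$. The brackets with $W$ show that it acts on $\cG_k$ by $(D+ks)\otimes1$. The bracket on $\cG_1$ shows that $D\in\Der(\cG)$, so $D=\ad(x)$ for a unique $x\in\cG$. If $a$ and $b_j$ are the scalars on $A_0$ and $B_j$, then
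\[
w_{C_0}=a+2s-b_0,\qquad w_{C_j}=\chi_j(x)+2s-b_j\quad(j\geq1).
\]
The derivation is determined by $(x,s,a,b_0,\dots,b_n)$. Conversely, every such tuple defines a derivation. Since the $\chi_j$ are linearly independent, so are the $w_\Theta$. They all vanish exactly when $s=a=b_j=0$ and $x\in\cD$.
\end{proof}

\section{Perfect Lie algebras with prescribed outer derivations}\label{sec4}

Let $\cK=\cS\ltimes\cN$, with $\cS$ semisimple and $\cN$ nilpotent. We call $\cK$ \emph{admissible} if the following conditions hold:
\begin{itemize}
\item[(A1)] $\cN$ is a faithful $\cS$-module, $\Hom_{\cS}(\cN,\cS\oplus\C)=0$, and $(\Lambda^2\cN)^{\cS}=0$;
\item[(A2)] every equivariant $2$-cocycle $\Lambda^2\cN\to\cK$ is the coboundary of an equivariant map $\cN\to\cN$.
\end{itemize}
We write $\cD(\cK)$ for the algebra of $\cS$-equivariant derivations of $\cN$. In this section we construct, in three steps, an admissible algebra with $\cD(\cK)\cong\cD$.

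\subsection{Replacing the grading by a simple factor}

Let $E$ be a vector space of dimension $m\geq8$, where $m$ is divisible by $4$ and exceeds twice the largest degree of $\fn$. Denote by $\fn(d)$ the component of degree $d$. Using the multiplication of the symmetric algebra, put
\[
\cN_1=\bigoplus_d\fn(d)\otimes\Sym^dE,\qquad
\cS_1=\slt\times\mathfrak{sl}(E),\qquad \cK_1=\cS_1\ltimes\cN_1 .
\]

\begin{lemma}\label{lem:K1}
The algebra $\cK_1$ is admissible, and $\cD(\cK_1)$ is the algebra of derivations in Proposition~\ref{prop:graded}.
\end{lemma}

\begin{proof}
The center of $\mathrm{SL}(E)$ shows that equivariant cochains preserve the degree modulo $m$, where $\cS_1$ and $\C$ have degree zero. By the choice of $m$, equivariant $1$- and $2$-cochains preserve the degree exactly. This gives (A1). Every equivariant map $\Sym^dE\otimes\Sym^{e}E\to\Sym^{d+e}E$ is a multiple of the product. Hence the equivariant $1$- and $2$-cochains, and the cocycles among them, are those of Proposition~\ref{prop:graded}.
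\end{proof}

From now on, a marked summand means the corresponding summand $\Theta\cong V_a\otimes\Sym^dE$ of $\cN_1$.

\subsection{Passing to orthogonal summands}

We want to impose the conditions $w_\Theta=0$. The gluing construction of the next subsection requires an invariant symmetric form, which $\Theta$ does not have. We therefore first express $w_\Theta$ through scalars on orthogonal modules.

\begin{construction}\label{con:chain}
Let $\Theta\cong V_a\otim\Sym^dE$ be marked. For $0\leq k\leq m$, let $R_k$ be the irreducible $\mathfrak{sl}(E)$-module of highest weight $d\omega_k$, tensored with $V_a$ if $k$ is odd. Here the $\omega_k$ are the fundamental weights, and $\omega_0=\omega_m=0$. Put $R_{m+1}=R_1$. Then $R_0=R_m=\C$, and by Pieri's rule $R_{k+1}$ occurs exactly once in $\Theta\otimes R_k$.

Take $m+1$ new copies of $\mathfrak{so}_8$, with standard modules $P_0,\dots,P_m$, and set
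\[
Y_k=R_k\otimes P_k,\quad Z_k=R_{k+1}\otimes P_k\quad(0\leq k\leq m),
\]
\[
T_k=\Hom(P_{k+1},P_k)\quad(0\leq k<m).
\]
Define brackets
\begin{equation}\label{eq:chain}
\Theta\times Y_k\to Z_k,\qquad T_k\times Y_{k+1}\to Z_k
\end{equation}
by the projection onto $R_{k+1}$ and by evaluation, respectively. All other brackets involving the new summands are zero.

We do this for every marked summand, with separate copies of $\mathfrak{so}_8$, and denote the result by $\cK_2=\cS_2\ltimes\cN_2$. The Jacobi identity holds because the new brackets have central values and vanish when one argument is a commutator in $\cN_2$.
\end{construction}

\begin{lemma}\label{lem:K2}
The algebra $\cK_2$ is admissible. An element of $\cD(\cK_2)$ is given by an arbitrary element of $\cD(\cK_1)$ and, for each marked $\Theta$, arbitrary scalars on $Y_0,T_0,\dots,T_{m-1}$. The remaining scalars are determined by
\begin{equation}\label{eq:scalars}
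w_{Z_k}=w_\Theta+w_{Y_k}=w_{T_k}+w_{Y_{k+1}} .
\end{equation}
\end{lemma}

\begin{proof}
Any three consecutive modules $R_k$ are pairwise non-isomorphic. Since $m$ is even, no two consecutive ones are dual. The only self-dual ones are $R_0$, $R_{m/2}$ and $R_m$, and these are orthogonal because $4$ divides $m$. Thus the new summands have multiplicity one, and (A1) holds. The assertion on derivations follows from Schur's lemma and \eqref{eq:chain}.

For (A2), we first show that $R_k\otimes R_l$ contains no irreducible summand of $\cN_1$ other than possibly $\Theta$. Suppose that it contains one of degree $e>0$, and let $d\omega_j$ be the highest $\mathfrak{sl}(E)$-weight of $R_k^*$. If this weight is zero, then $e=d$. Otherwise, Pieri's rule gives
\[
(e-i)\omega_1+(d-i)\omega_j+i\omega_{j+1}\in\{0,d\omega_1,\dots,d\omega_{m-1}\}
\]
for some $0\leq i\leq\min(d,e)$. This forces $i=d$ and $e\in\{d,2d\}$. The component of degree $d$ is $\Theta$, and there is none of degree $2d$, as required.

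Let $\varphi$ be an equivariant cocycle. By Lemma~\ref{lem:K1}, we may assume that it vanishes on $\Lambda^2\cN_1$. The elements $-1\in\mathrm{SO}(P_k)$ and the center of $\mathrm{SL}(E)$, together with the preceding remarks, leave only the following components, each within the summands attached to a single $\Theta$:
\begin{enumerate}[(1)]
\item scalar multiples of the brackets \eqref{eq:chain};
\item maps from $\Lambda^2(Y_k\oplus Z_k)$ and $\Lambda^2T_k$ to $\cS_2\oplus\Theta$;
\item maps $T_k\times Z_k\to Y_{k+1}$;
\item maps $Y_k\times Z_{k+1}\to T_k$ and $Z_k\times Y_{k+1}\to T_k$.
\end{enumerate}

Let $(u,v)$ be a pair as in (2). If $w\in Y_l$ with $|l-k|\geq3$, or if $w\in\cN_1$ has degree $\delta$, then \eqref{eq:cocycle} reduces to
\begin{equation}\label{eq:far}
[\varphi(u,v),w]=0 .
\end{equation}
The first choice shows that $\varphi(u,v)$ has no $\Theta$-component. The second then shows that it has no $\cS_1$-component. Thus $\varphi(u,v)$ lies in $\mathfrak{so}(P_k)$, or in $\mathfrak{so}(P_k)\times\mathfrak{so}(P_{k+1})$ if $u,v\in T_k$. In particular $\varphi(Y_k,Z_k)=0$, since $R_k$ and $R_{k+1}$ are not dual. Identity \eqref{eq:cocycle} now also reduces to \eqref{eq:far} on
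\[
Y_k\times Y_k\times Z_k,\quad Z_k\times Z_k\times Y_k,\quad
T_k\times T_k\times Y_k,\quad T_k\times T_k\times Z_{k+1}.
\]
Hence all components of type (2) vanish.

A component of type (3) has the form $(t,z)\mapsto c\,t^{\mathsf T}z$. The triples in $T_k\times T_k\times Y_{k+1}$ give $c\,(t^{\mathsf T}t'-t'^{\mathsf T}t)=0$ for all $t,t'\in T_k$, so $c=0$.

For $u\in Y_k$, $v\in Z_{k+1}$ and $w\in Y_{k+1}$, we again obtain \eqref{eq:far}. Therefore $\varphi(Y_k,Z_{k+1})=0$. The triples in $\Theta\times Y_k\times Y_{k+1}$ then give $\varphi(Z_k,Y_{k+1})=0$.

Only the components of type (1) remain. They form the coboundary of a map acting by suitable scalars on the $Z_k$ and the $T_k$.
\end{proof}

\subsection{Gluing with Angelopoulos's algebra}

Angelopoulos's $35$-dimensional algebra \cite{An} is $\slt\ltimes\cA$, where $\cA=V_4\oplus V_6\oplus V_8\oplus V_{10}$ has the non-zero brackets
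\[
[V_4,V_4]=V_6,\qquad [V_4,V_6]=[V_4,V_8]=[V_8,V_8]=V_{10}.
\]
Its adjoint cohomology vanishes in degrees $0$, $1$ and $2$ by \cite{ABBP}; see also \cite[Section~1]{BW} and \cite[Section~4.1]{GOR}. By Theorem~\ref{thm:HS}, it is admissible, and $\cA$ has no non-zero equivariant derivation. The centralizer of $\cA$ in $\slt\ltimes\cA$ is $V_{10}$.

\begin{lemma}\label{lem:glue}
Let $\cK=\cS\ltimes\cN$ be admissible. Let $\Omega$ be an irreducible summand of $\cN$ of multiplicity one, carrying a non-zero invariant symmetric form, such that
\[
\Omega\cap[\cN,\cN]=0,\qquad \Hom_{\cS}(\Omega\otimes\Omega,\cN)=0,\qquad w_\Omega\neq0\ \text{on }\cD(\cK).
\]
Put $\Omega'=\Omega\otimes V_{10}$, and extend the brackets of $\cN$ and $\cA$ to $\cN'=\cN\oplus\cA\oplus\Omega'$ by
\[
[u,u'\otimes p]=(u,u')\,p,\qquad
[u\otimes p,u'\otimes p']=(u,u')\,\tau(p,p'),
\]
where $u,u'\in\Omega$, the values lie in $V_{10}\subset\cA$, and $\tau\colon\Lambda^2V_{10}\to V_{10}$ is a non-zero equivariant map. Then $\cK'=(\cS\times\slt)\ltimes\cN'$ is admissible, and $\cD(\cK')$ consists of the elements of $\ker w_\Omega$, extended by zero.
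\end{lemma}

\begin{proof}
The Jacobi identity holds for the same reason as in Construction~\ref{con:chain}. Condition (A1) holds because the new summands are pairwise non-isomorphic orthogonal modules whose highest $\slt$-weights are at least $4$.

An equivariant derivation preserves $\cN$, $\cA$ and $\Omega'$, and vanishes on $\cA$. The second new bracket forces $w_{\Omega'}=0$, and the first then forces $w_\Omega=0$. Conversely, each element of $\ker w_\Omega$ extends by zero.

Let $\varphi$ be an equivariant cocycle. Its restrictions to $\Lambda^2\cN$ and $\Lambda^2\cA$ take values in $\cK$ and $\slt\ltimes\cA$, respectively, so we may assume that they vanish. By the hypotheses on $\Omega$, the other possible components are
\[
\begin{gathered}
\Omega\times\Omega'\to V_{10},\qquad V_{10}\times\Omega\to\Omega',\qquad V_{10}\times\Omega'\to\Omega,\\
\cA\times\Omega'\to\Omega',\qquad \Omega'\times\Omega'\to\cS\oplus\slt\oplus\cA .
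\end{gathered}
\]
The triples in $V_4\times V_6\times(\Omega\oplus\Omega')$ give $\varphi(V_{10},\Omega\oplus\Omega')=0$. For $a\in\cA$, $u\in\Omega$ and $g\in\Omega'$, the triple $\{a,u,g\}$ then gives $[\varphi(g,a),u]=0$. Hence $\varphi(\cA,\Omega')=0$.

For $g,g'\in\Omega'$ and $w\in\cN\oplus\cA$, we now obtain $[\varphi(g,g'),w]=0$. Since $\cS$ acts faithfully on $\cN$, it follows that $\varphi(g,g')\in V_{10}$.

Thus $\varphi$ is a linear combination of the two new brackets. The coboundary of the identity map of $\Omega'$ has coefficients $(1,2)$. The coboundary of $D\in\cD(\cK)$, extended by zero, has coefficients $(w_\Omega(D),0)$. Since $w_\Omega\neq0$, the cocycle $\varphi$ is a coboundary.
\end{proof}

\begin{proposition}\label{prop:K}
There exists an admissible algebra $\cK=\cS\ltimes\cN$ with $\cD(\cK)\cong\cD$, such that the $\cD$-module $\cN$ is a direct sum of copies of $\cG$ and of the trivial module.
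\end{proposition}

\begin{proof}
Consider the summands $Y_0,T_0,\dots,T_{m-1},Y_m$ of $\cN_2$, for all marked $\Theta$. By \eqref{eq:scalars},
\[
w_{Y_m}=w_{Y_0}+m\,w_\Theta-\sum_{k=0}^{m-1}w_{T_k}.
\]
Hence, by Lemma~\ref{lem:K2} and Proposition~\ref{prop:graded}(b), the corresponding functionals are linearly independent on $\cD(\cK_2)$. Their common kernel is $\cD$, acting by zero on all summands added in Construction~\ref{con:chain}.

Apply Lemma~\ref{lem:glue} to these summands in turn, each time with a new copy of Angelopoulos's algebra. Each such $\Omega$ is orthogonal, has multiplicity one and meets the derived algebra of the radical trivially. By linear independence, $w_\Omega$ is still non-zero when $\Omega$ is used.

It remains to check the condition on $\Omega\otimes\Omega$. The algebra $\mathfrak{sl}(E)$, the elements $-1\in\mathrm{SO}(P_k)$ and the copies of $\slt$ added at earlier stages all act trivially on $\Omega\otimes\Omega$. On each irreducible summand of the radical, at least one of them acts non-trivially. Thus the lemma applies at every stage, and the last algebra obtained has the required properties.
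\end{proof}

\section{Application to rigid Lie algebras}\label{sec5}

\subsection{Proof of Theorem~\ref{thm:main}}

Given $\cQ$, choose $\cG$ and $\cD$ as in Proposition~\ref{prop:G}, and $\cK=\cS\ltimes\cN$ as in Proposition~\ref{prop:K}. Set
\[
\cL=(\cD\times\cS)\ltimes\cN ,
\]
and let $\pi$ be the composition $\cL\to\cD\to\cQ$.

We claim that $H^j(\cK,\cL)=0$ for $j\leq2$. By Theorem~\ref{thm:HS}, it suffices to consider the $\cS$-equivariant cochains on $\cN$. By (A1), their complex begins with
\[
\cD\longrightarrow\End_{\cS}(\cN)\longrightarrow\Hom_{\cS}(\Lambda^2\cN,\cK).
\]
The first map is an isomorphism onto the space $\cD(\cK)$ of $1$-cocycles, and (A2) gives exactness in degree two. This proves the claim.

The Hochschild--Serre spectral sequence for the ideal $\cK$ now yields
\begin{equation}\label{eq:vanish}
H^j(\cK',\cL)=0\qquad(j\leq2)
\end{equation}
for every subalgebra $\cK'$ with $\cK\subseteq\cK'\subseteq\cL$. Taking $\cK'=\cL$ gives (a). For $\cK'=\ker\pi$, the cases $j=0,1$ of \eqref{eq:vanish} show that every derivation of $\ker\pi$ is induced by a unique element of $\cL$. This is (d).

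Since $\cN$ has no trivial $\cS$-summand, $\cK$ is perfect. Therefore $\cL$ and $\cD$ have the same abelianization, and (b) follows from Proposition~\ref{prop:G}(c).

Finally, suppose that the radical of $\cQ$ is nilpotent. By Propositions~\ref{prop:G}(d) and~\ref{prop:K}, the radical of $\cD$ is nilpotent and acts nilpotently on $\cN$. Its semidirect product with $\cN$ is the radical of $\cL$, and it is nilpotent by Engel's theorem. This proves (c). \qed

\subsection{Proof of Theorem~\ref{thm:char}}

Assume (i). The algebra $\cL$ of Theorem~\ref{thm:main} is rigid and has only inner derivations, which gives (ii) and (iii). Part (d) of that theorem gives (iv) with $\cK=\ker\pi$.

Conversely, a rigid Lie algebra is algebraic by \cite{Ca}. A Lie algebra $\cL$ with only inner derivations is algebraic because $\ad(\cL)=\operatorname{Lie}\operatorname{Aut}(\cL)$. For any $\cK$, the algebra $\Der(\cK)=\operatorname{Lie}\operatorname{Aut}(\cK)$ is algebraic as well.

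It remains to pass to quotients. If $\ad(\cL)$ is the Lie algebra of a connected algebraic group, then this group preserves every ideal $I$ of $\cL$, and its image in $\mathrm{GL}(\cL/I)$ has Lie algebra $\ad(\cL/I)$. Hence each of (ii), (iii) and (iv) implies (i). \qed

\subsection{Proof of Theorem~\ref{thm:Carles}}

Apply Theorem~\ref{thm:main} to the free nilpotent Lie algebra of class $c$ on $d$ generators. The resulting algebra is complete and rigid, its radical is nilpotent, and its abelianization has dimension $d$. Since its center is zero, it has no abelian direct factor. It therefore answers Question~\ref{que:Carles}.

A perfect Lie algebra has nilpotent radical and is thus algebraic. In this case the algebra $\cL$ is perfect by Theorem~\ref{thm:main}(b), and hence it is rigid and sympathetic. \qed

\begin{remark}
For non-perfect $\cQ$ with nilpotent radical, the vanishing in Theorem~\ref{thm:main}(a) cannot be extended to all degrees while keeping (c). Indeed, a Lie algebra $\cL$ with nilpotent radical is unimodular, so Poincar\'e duality gives
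\[
H^{\dim\cL}(\cL,\cL)\cong\cL/[\cL,\cL].
\]
\end{remark}

\end{document}
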